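\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\FPdim}{FPdim}

\begin{document}
\title[Lagrange theorems for tensor powers]{Lagrange theorems for tensor powers of modules over Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Hopf algebra $A$ of finite dimension $n$ over an arbitrary field and a nonzero $A$-module $V$, we show that the annihilator of $V^{\otimes n}$ is a Hopf ideal. It follows that $V^{\otimes n}$ has a nonzero invariant vector. We also show that the index of every nonzero module over the Drinfeld double $D(A)$ divides $n$, although $D(A)$ has dimension $n^2$. For semisimple complex Hopf algebras, the last two statements are predicted by Kashina's conjecture that the exponent divides the dimension. We obtain them with no hypothesis on semisimplicity or on the characteristic, but we do not prove the conjecture itself. We further give an optimal bound for the point at which the annihilators of the tensor powers become periodic. Finally, we extend the result on invariant vectors to all finite tensor categories of integer Frobenius--Perron dimension.
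\end{abstract}
\maketitle

\section{\bf Introduction}

Lagrange's theorem for a finite group $G$ has two familiar forms: the order of a subgroup divides $|G|$, and $g^{|G|}=1$ for all $g\in G$. The first form was extended to finite-dimensional Hopf algebras by Nichols and Zoeller \cite{NZ}. Much less is known about the second.

The exponent $\exp(A)$ of a semisimple complex Hopf algebra $A$ is the least $k\geq1$ for which the Sweedler power map $P_k(a)=a_{(1)}\cdots a_{(k)}$ equals $a\mapsto\varepsilon(a)1$. Kashina \cite{Ka} conjectured that $\exp(A)$ divides $n=\dim A$. Etingof and Gelaki \cite{EG} proved that $\exp(A)$ divides $n^3$ and that $A$ has the same exponent as its Drinfeld double $D(A)$. Recently Li \cite{Li} proved the conjecture for group-theoretical Hopf algebras, by studying exponents of factorized groups.

The conjecture has consequences for tensor powers. Let $V$ be a nonzero $A$-module and $\Lambda$ the idempotent integral of $A$. By a formula of Kashina, Sommerh\"auser and Zhu \cite[Corollary 2.3]{KSZ}, the indicator $\chi_V(P_k(\Lambda))$ is the trace of the cyclic shift on the space of invariants $(V^{\otimes k})^A$. If $\exp(A)$ divides $k$, this trace is $\dim V$, so the space is nonzero. Following \cite{KSZ}, the least $k\geq1$ with $(V^{\otimes k})^A\neq0$ is called the order of $V$, and the greatest common divisor of all such $k$ is the index $\ind(V)$. Thus the conjecture predicts that
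\begin{enumerate}
\item[(I)] $(V^{\otimes n})^A\neq0$ for every nonzero $A$-module $V$;
\item[(II)] $\ind(X)$ divides $n$ for every nonzero $D(A)$-module $X$.
\end{enumerate}
The bound of \cite{EG} gives these statements with $n^3$ in place of $n$, and the result of \cite{Li} gives them in the group-theoretical case. Neither applies to nonsemisimple Hopf algebras, whose exponent may be infinite.

In this paper we prove (I) and (II) for all finite-dimensional Hopf algebras over all fields. This falls short of Kashina's conjecture: we show that certain spaces of invariants are nonzero, but we do not compute the trace of the cyclic shift on them.

For (I) we prove a stronger statement. It is known from the work of Rieffel \cite{Ri} and of Passman and Quinn \cite{PQ} that the intersection of the annihilators of all tensor powers of $V$ is a Hopf ideal. We show that the single annihilator
$$\Ann_A\big(V^{\otimes\dim A}\big)$$
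is always a Hopf ideal (see Theorem \ref{main}). When $A$ is the algebra of functions on $G$, this is the classical fact that $Y^{|G|}$ is a subgroup for every nonempty subset $Y\subseteq G$. Our proof is modelled on the counting proof of that fact, with an invertible matrix of coefficients in place of a group element. It also takes the place of the Perron--Frobenius theory used in \cite{KSZ} to study the index in the semisimple case. With the help of integrals, we then bound the number of tensor factors that are needed.

For (II) we consider a Hopf algebra $Q=LK$ which is the product of two Hopf subalgebras. We show that
$$\ind(V)\mid\lcm(\dim K,\dim L)$$
for every nonzero $Q$-module $V$ (see Theorem \ref{fact}). Statement (II) is the case $Q=D(A)$. Like Kashina's conjecture, it fails for quasi-Hopf algebras. In contrast, (I) holds in every finite tensor category of integer Frobenius--Perron dimension (see Theorem \ref{cat}).

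Here is the plan of the paper. Section 2 collects the facts we need on freeness, integrals and coefficient coalgebras. In Section 3, we describe the powers of a subcoalgebra. In Section 4, we apply this description to tensor powers and give examples. Section 5 deals with products of Hopf subalgebras and Drinfeld doubles. In Section 6, we pass to finite tensor categories.

\section{\bf Preliminaries}

The base field $\kk$ is arbitrary, except in Section 6. All Hopf algebras and modules are finite-dimensional, and modules are left modules. We write $\Delta(h)=h_{(1)}\otimes h_{(2)}$ for the comultiplication, $S$ for the antipode and $H^+$ for the kernel of the counit $\varepsilon$ of a Hopf algebra $H$. We refer to \cite{Mo,Rad} for the standard facts recalled below.

We use two freeness theorems. By \cite{NZ}, a Hopf algebra $H$ is free over each Hopf subalgebra $K$, so that
\begin{equation}\label{nz}
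\dim H=\dim K\cdot\dim(H/HK^+).
\end{equation}
By duality, the dimension of a quotient Hopf algebra of $H$ also divides $\dim H$. By a theorem of Skryabin \cite{Sk}, a Hopf algebra is free over each of its one-sided coideal subalgebras. Applying this to $(H/J)^*\subseteq H^*$, we obtain
\begin{equation}\label{sk}
\dim(H/J)\mid\dim H\quad\text{whenever $J$ is a coideal and a left ideal of $H$.}
\end{equation}

Sums, products and intersections of subcoalgebras of $H$ are subcoalgebras. Every nonzero subcoalgebra contains a simple one, and a simple subcoalgebra of a sum of subcoalgebras lies in one of the summands. A subbialgebra of $H$ is a Hopf subalgebra.

Let $\lambda\in H^*$ be a nonzero right integral. The bilinear form $(x,y)\mapsto\lambda(xy)$ on $H$ is nondegenerate. In particular, projective and injective $H$-modules coincide. There is a group-like element $g\in H$ such that
\begin{equation}\label{int0}
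\lambda(h_{(1)})h_{(2)}=\lambda(h)1,\qquad h_{(1)}\lambda(h_{(2)})=\lambda(h)g\qquad\text{for }h\in H.
\end{equation}
Applying (\ref{int0}) to a product and cancelling with the antipode gives, for $x,y\in H$,
\begin{equation}\label{int1}
\lambda(xy_{(1)})y_{(2)}=\lambda(x_{(1)}y)S^{-1}(x_{(2)}),\qquad
y_{(1)}\lambda(xy_{(2)})=S(x_{(1)})g\,\lambda(x_{(2)}y).
\end{equation}

Let $V$ be a module over a Hopf algebra $A$. Its matrix coefficients span the subcoalgebra $C_V=(\Ann_AV)^\perp$ of $A^*$, and
\begin{equation}\label{coef}
C_{V\otimes W}=C_VC_W.
\end{equation}
The simple modules of $A/\Ann_AV$ are the composition factors of $V$. Hence $C_V$ contains the identity element of $A^*$ if and only if the trivial module $\kk$ is a composition factor of $V$. For $V\neq0$ we define
$$\ind(V)=\gcd\{k\geq1\mid \kk\text{ is a composition factor of }V^{\otimes k}\}.$$
Theorem \ref{main} shows that this set is nonempty, and that one gets the same number by asking for $(V^{\otimes k})^A\neq0$.

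\section{\bf The powers of a subcoalgebra}

In this section, we first show that multiplication by a nonzero subcoalgebra never lowers dimension. We then use the case of equality to describe all large powers of a subcoalgebra.

\begin{lem}\label{grow}
Let $C$ be a nonzero subcoalgebra and $D$ a subspace of a Hopf algebra $H$. Then $\dim DC\geq\dim D$, with equality if and only if $DCS(C)\subseteq D$.
\end{lem}
\begin{proof}
Choose a basis $c_1,\dots,c_d$ of $C$ and write $\Delta(c_j)=\sum_ic_i\otimes t_{ij}$. The elements $t_{ij}$ span $C$, and the matrix $T=(t_{ij})\in M_d(H)$ is invertible with inverse $(S(t_{ij}))$. So right multiplication by $T$ is an injective linear map between spaces of row vectors
$$D^{\oplus d}\longrightarrow(DC)^{\oplus d}.$$
This proves the inequality.

If equality holds, the map is bijective, and hence $(DC)^{\oplus d}T^{-1}=D^{\oplus d}$. Taking row vectors with a single nonzero entry, we get $DCS(t_{ij})\subseteq D$ for all $i,j$. Conversely, suppose that $DCS(C)\subseteq D$. The inequality for the subcoalgebra $S(C)$ gives $\dim DC\leq\dim DCS(C)\leq\dim D$.
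\end{proof}

For a subcoalgebra $C$ we put $C^0=\kk1$. The next theorem is the basis for the rest of the paper.

\begin{thm}\label{power}
Let $C$ be a nonzero subcoalgebra of a Hopf algebra $H$, and let $B=\sum_{k\geq0}C^k$ be the Hopf subalgebra that it generates. The set $\Gamma=\{k\geq1\mid1\in C^k\}$ is nonempty. Put $m=\gcd\Gamma$.
\begin{enumerate}
\item There is an integer $s\geq0$ such that
$$1=\dim C^0<\dim C^1<\cdots<\dim C^s=\dim C^{s+1}=\cdots.$$
\item There is a decomposition $B=\bigoplus_{i\in\ZZ/m}B_i$ into subcoalgebras of dimension $w=\dim C^s$ such that $B_iB_j=B_{i+j}$, and such that $C^k\subseteq B_k$ for all $k\geq0$, with equality for $k\geq s$.
\item The integer $mw$ divides $\dim H$, and $C^{\dim H}=B_0$ is a Hopf subalgebra of $H$.
\end{enumerate}
\end{thm}
\begin{proof}
We have $BC\subseteq B$, so $BC=B$ by Lemma \ref{grow}. Thus the simple subcoalgebra $\kk1$ lies in $\sum_{k\geq1}C^k$, and hence in one of the summands. This shows that $\Gamma$ is nonempty.

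(1) By Lemma \ref{grow}, the sequence $\dim C^k$ is nondecreasing. Suppose that $\dim C^{k+1}=\dim C^k$. Then $C^kCS(C)\subseteq C^k$. Multiplying on the left by $C$ gives $C^{k+1}CS(C)\subseteq C^{k+1}$, so $\dim C^{k+2}=\dim C^{k+1}$. As the sequence is bounded, (1) follows.

(2) For $r\in\Gamma$ we have $C^k\subseteq C^{k+r}$, and by (1) this is an equality when $k\geq s$. So every element of $\Gamma$ is a period of the sequence $(C^k)_{k\geq s}$, and therefore $m$ is a period. Define $B_i=C^k$ for any $k\geq s$ with $k\equiv i\pmod m$. Then $B_iB_j=B_{i+j}$. For any $k\geq0$ and $r\in\Gamma$ we have $C^k\subseteq C^{k+sr}=B_k$. In particular, $1\in B_0$ and $B=\sum_iB_i$.

Suppose that this sum is not direct. Then for some $i$ the subcoalgebra $B_i\cap\sum_{j\neq i}B_j$ contains a simple subcoalgebra $E$, and $E\subseteq B_j$ for some $j\neq i$. We have
$$B_{-i}E\subseteq B_0\cap B_{j-i}.$$
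The left side has dimension at least $w$ by Lemma \ref{grow}. Hence $1\in B_0=B_{j-i}$. So $\Gamma$ contains an integer congruent to $j-i$ modulo $m$, which contradicts the definition of $m$.

(3) By (\ref{nz}), $\dim B=mw$ divides $\dim H$. By (1), $s\leq w-1<\dim H$. Thus $C^{\dim H}=B_0$ by (2). This is a subbialgebra of $H$, and hence a Hopf subalgebra.
\end{proof}

To bound $s$, we need an analogue of the following fact: two subsets of a finite group $G$ whose sizes add up to more than $|G|$ have product $G$. The role of the complement of a subset is played by the orthogonal space with respect to an integral.

\begin{prop}\label{pigeon}
Let $B=\bigoplus_{i\in\ZZ/m}B_i$ be a Hopf algebra which is a direct sum of subcoalgebras of dimension $w$, with $1\in B_0$ and $B_iB_j\subseteq B_{i+j}$. If $D\subseteq B_i$ and $E\subseteq B_j$ are subcoalgebras with $\dim D+\dim E>w$, then $DE=B_{i+j}$.
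\end{prop}
\begin{proof}
Let $\lambda\in B^*$ be a nonzero right integral. For $b\in B_l$, (\ref{int0}) gives $\lambda(b)1\in B_l$. So $\lambda$ vanishes on $B_l$ for $l\neq0$. Hence the form $\lambda(xy)$ restricts to a perfect pairing of $B_l$ with $B_{-l}$ for each $l$.

Suppose that $DE\neq B_{i+j}$. Then
$$Z=\{z\in B_{-i-j}\mid\lambda(DEz)=0\}$$
is nonzero. Let $x\in DE$ and $z\in Z$. Since $DE$ is a subcoalgebra, (\ref{int1}) gives
$$\lambda(xz_{(1)})z_{(2)}=0\quad\text{and}\quad z_{(1)}\lambda(xz_{(2)})=0.$$
Thus $\Delta(z)\in Z\otimes Z$, that is, $Z$ is a subcoalgebra. Now $EZ\subseteq B_{-i}$ is orthogonal to $D$. By Lemma \ref{grow},
$$\dim D+\dim E\leq\dim D+\dim EZ\leq w,$$
which is a contradiction.
\end{proof}

\begin{cor}\label{bound}
In the notation of Theorem \ref{power}, put $c=\dim C$. Then
$$s\leq w-c+1\quad\text{and}\quad s\leq\max\{2,\ w-2c+3\}.$$
\end{cor}
\begin{proof}
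For $1\leq k\leq s$ we have $\dim C^k\geq c+k-1$. Taking $k=s$ gives the first inequality, which is also clear for $s=0$. Suppose that $s\geq3$. Since $C\cdot C^{s-2}\neq B_{s-1}$, Proposition \ref{pigeon} gives
$$w\geq c+\dim C^{s-2}\geq2c+s-3.\qedhere$$
\end{proof}

\section{\bf Invariants in tensor powers}

In this section, we apply Theorem \ref{power} to coefficient coalgebras. This yields statement (I) of the introduction, together with a bound for the order of a module.

\begin{thm}\label{main}
Let $A$ be a Hopf algebra of dimension $n$ over the field $\kk$, and let $V$ be a nonzero $A$-module. Then $m=\ind(V)$ is defined and divides $n$. Put $c=\dim(A/\Ann_AV)$, and let $k$ be a positive multiple of $m$ such that
$$k\geq\frac nm-c+1\qquad\text{or}\qquad k\geq\max\Big\{2,\ \frac nm-2c+3\Big\}.$$
Then the following hold.
\begin{enumerate}
\item The ideal $I=\Ann_A(V^{\otimes k})$ is a Hopf ideal of $A$, and it does not depend on $k$.
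\item Every indecomposable projective $A/I$-module is a direct summand of $V^{\otimes k}$.
\item The trivial module is both a submodule and a quotient of $V^{\otimes k}$.
\end{enumerate}
In particular, these statements hold for $k=n$.
\end{thm}
\begin{proof}
Apply Theorem \ref{power} to $H=A^*$ and $C=C_V$, which has dimension $c$. By (\ref{coef}), the integer $m$ of that theorem is $\ind(V)$. So $m$ divides $n$ and $w\leq n/m$. By Corollary \ref{bound}, either hypothesis on $k$ implies that $k\geq s$. Hence $C^k=B_0$ and $I=B_0^\perp$, which proves (1).

The module $V^{\otimes k}$ is faithful over the Hopf algebra $A/I$. So the regular $A/I$-module embeds in a finite direct sum of copies of $V^{\otimes k}$. This embedding splits, because the regular module is injective. Now (2) follows from the Krull--Schmidt theorem.

The injective hull and the projective cover of the trivial $A/I$-module are indecomposable projective modules. Thus (3) follows from (2).
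\end{proof}

We write $\ord(V)$ for the least $k\geq1$ with $(V^{\otimes k})^A\neq0$.

\begin{cor}\label{order}
Let $A$ be a Hopf algebra of dimension $n$, and let $V$ and $W$ be nonzero $A$-modules.
\begin{enumerate}
\item We have $\ord(V)\leq1+\dim\Ann_AV$. If $V$ is absolutely simple, this says that $\ord(V)\leq n-(\dim V)^2+1$.
\item If $\dim\Ann_AV+\dim\Ann_AW<n$, then $V\otimes W$ is faithful.
\end{enumerate}
\end{cor}
\begin{proof}
(1) We keep the notation of Theorem \ref{main}. Since $c\leq w\leq n/m$, the integer $n/m-c+1$ is positive. The least multiple of $m$ which is not smaller than this integer is at most $n/m+m-c$. As $n/m+m\leq n+1$, we obtain $\ord(V)\leq n-c+1$.

(2) This is Proposition \ref{pigeon} for $B=A^*$, $m=1$, $D=C_V$ and $E=C_W$.
\end{proof}

\begin{exa}
Let $A^*$ be the group algebra of a cyclic group $\langle g\rangle$ of order $n\geq3$. If $C_V=\kk g$, then $V^{\otimes k}$ has nonzero invariants only when $n$ divides $k$. So the number $n$ in (I) cannot be lowered in general, and Corollary \ref{order}(1) is sharp. If $C_V=\kk1+\kk g$, then $m=1$ and $c=2$. Here $V^{\otimes k}$ is faithful exactly when $k\geq n-1$. So both bounds on $k$ in Theorem \ref{main} are attained.
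\end{exa}

\begin{exa}
Let $\omega\in\kk$ be a primitive $N$-th root of unity with $N\geq2$, and let $A^*$ be the Taft algebra, given by
$$g^N=1,\quad x^N=0,\quad xg=\omega gx,\quad\Delta(g)=g\otimes g,\quad\Delta(x)=x\otimes1+g\otimes x.$$
The span of $1,g,x$ is the coefficient coalgebra of a two-dimensional indecomposable $A$-module $V$. Its $k$-th power is spanned by the elements $g^ix^j$ with $i+j\leq k$. Hence $\ind(V)=1$, and $V^{\otimes k}$ contains all indecomposable projective $A$-modules as direct summands exactly when $k\geq2N-2$.
\end{exa}

\section{\bf Products of Hopf subalgebras and Drinfeld doubles}

By Theorem \ref{main}, the index of a $D(A)$-module divides $(\dim A)^2$. In this section, we remove the square. The only property of $D(A)$ that we need is that it is a product of two Hopf subalgebras.

\begin{thm}\label{fact}
Let $Q$ be a Hopf algebra with Hopf subalgebras $K$ and $L$ such that $Q=LK$. For every nonzero $Q$-module $V$, the index $\ind(V)$ divides $\lcm(\dim K,\dim L)$.
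\end{thm}
\begin{proof}
Let $B\subseteq Q^*$ be the Hopf subalgebra generated by $C=C_V$. We may replace $Q$ by its quotient $B^*$, and $K$ and $L$ by their images. This does not change $\ind(V)$, and it replaces $\dim K$ and $\dim L$ by divisors. Thus we assume that
$$Q^*=B=\bigoplus_{i\in\ZZ/m}B_i,\qquad m=\ind(V),$$
as in Theorem \ref{power}. Let $m_K$ and $m_L$ be the indices of the restrictions of $V$ to $K$ and $L$. Both divide $m$. Put $d=\gcd(m_K,m_L)$. We claim that
\begin{equation}\label{two}
\frac m{m_K}\ \Big|\ \frac{\dim Q}{\dim K}\qquad\text{and}\qquad\frac{\dim Q}{\dim K}\ \Big|\ \frac{\dim L}d.
\end{equation}

Let $\pi:B\to K^*$ be the restriction map. Then $\pi(C)$ is the coefficient coalgebra of the $K$-module $V$, and it generates $K^*$. Theorem \ref{power} gives a decomposition $K^*=\bigoplus_{i\in\ZZ/m_K}B'_i$. For large $k$ we have $B'_k=\pi(C)^k=\pi(B_k)$. In particular, $B'_0$ is a quotient Hopf algebra of $B_0$, so $\dim B'_0$ divides $\dim B_0$. Since
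$$\frac{\dim Q}{\dim K}=\frac m{m_K}\cdot\frac{\dim B_0}{\dim B'_0},$$
the first part of (\ref{two}) follows.

For $i\in\ZZ/d$, let $e_i\in Q=B^*$ be the linear form which equals $\varepsilon$ on $B_j$ if $j\equiv i\pmod d$, and which vanishes on the other $B_j$. As the $B_j$ are subcoalgebras, the $e_i$ are nonzero central orthogonal idempotents with sum $1$. As the $B_j$ form an algebra grading, we have $\Delta(e_i)=\sum_je_j\otimes e_{i-j}$. So the $e_i$ span a central Hopf subalgebra $Z$ of $Q$ of dimension $d$. Each $e_i$ factors through $\pi$, because $\pi(B_j)=B'_j$ and $d$ divides $m_K$. Hence $Z\subseteq K$, and in the same way $Z\subseteq L$.

By (\ref{nz}), $\overline L=L/LZ^+$ is a Hopf algebra of dimension $(\dim L)/d$. Since $Z^+\subseteq K^+$, the inclusion of $L$ in $Q$ induces a map
$$\overline L\longrightarrow Q/QK^+$$
of coalgebras and of left $L$-modules. It is surjective because $Q=LK=L+LK^+$. Its kernel is a coideal and a left ideal of $\overline L$. So (\ref{sk}) and (\ref{nz}) give the second part of (\ref{two}).

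By (\ref{two}), $md/m_K$ divides $\dim L$. Applying the antipode to $Q=LK$ gives $Q=KL$. By symmetry, $md/m_L$ therefore divides $\dim K$. Thus $\lcm(\dim K,\dim L)$ is a multiple of both
$$\frac m{m_K/d}\qquad\text{and}\qquad\frac m{m_L/d}.$$
Since $m_K/d$ and $m_L/d$ are coprime, it is a multiple of $m$.
\end{proof}

The Drinfeld double $D(A)$ is the product of its Hopf subalgebras $A^{*\mathrm{cop}}$ and $A$. Together with Theorem \ref{main}, this gives statement (II) of the introduction.

\begin{cor}\label{double}
Let $A$ be a Hopf algebra of dimension $n$ over the field $\kk$, and let $X$ be a nonzero $D(A)$-module. Then $\ind(X)$ divides $n$. Consequently, $(X^{\otimes k})^{D(A)}\neq0$ for every multiple $k$ of $n$ with $k\geq n^2/\ind(X)$.
\end{cor}

\begin{cor}
Let $A$ be a complex Hopf algebra. In any quotient Hopf algebra of $D(A)$, the order of a central group-like element divides $\dim A$.
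\end{cor}
\begin{proof}
Let $z$ be a central group-like element of order $t$ in a quotient $Q$. Let $X\subseteq Q$ be the eigenspace of $z$ for a primitive $t$-th root of unity $\zeta$. This is a nonzero submodule, and $z$ acts on $X^{\otimes k}$ by $\zeta^k$. Hence $t$ divides $\ind(X)$, which divides $\dim A$.
\end{proof}

\begin{rem}
Corollary \ref{double} does not extend to quasi-Hopf algebras. Let $p$ be an odd prime and $\omega$ a generator of $H^3(\ZZ/p,\mathbb C^\times)$. The simple modules of the twisted double $D^\omega(\ZZ/p)$ form a cyclic group of order $p^2$ under the tensor product, so one of them has index $p^2$.

For semisimple complex $A$, Kashina's conjecture would give $(X^{\otimes k})^{D(A)}\neq0$ already for $k=n$. We have not been able to prove this in general.
\end{rem}

\section{\bf Tensor powers in finite tensor categories}

In this section, $\kk$ is algebraically closed of any characteristic, and $\mathcal C$ is a finite tensor category over $\kk$. We show that statement (I) needs no fiber functor. To do so, we replace the dimension of a coefficient coalgebra by a number defined inside $\mathcal C$.

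We write $d_X=\FPdim(X)$, which is an algebraic integer and is at least $1$ for $X\neq0$. The letter $U$ runs over the isomorphism classes of simple objects, and $P_U$ is the projective cover of $U$. Thus $\FPdim(\mathcal C)=\sum_Ud_Ud_{P_U}$. We use the following facts from \cite[Sections 4.2, 6.1 and Theorem 7.17.6]{EGNO}. The tensor product is exact, the tensor product of a projective object with any object is projective, and projective objects coincide with injective objects. In the real Grothendieck group of projective objects,
\begin{equation}\label{reg}
\sum_Ud_U[P_U\otimes V]=d_V\sum_Ud_U[P_U]\quad\text{for }V\in\mathcal C.
\end{equation}
Finally, $\FPdim(\mathcal C)/\FPdim(\mathcal D)$ is an algebraic integer for every tensor subcategory $\mathcal D$ of $\mathcal C$.

For an object $M$, let $\langle M\rangle$ be the full subcategory of subquotients of finite direct sums of copies of $M$. For a projective object $P$, let $K_M(P)$ be the intersection of the kernels of all morphisms $P\to M$. Then $P/K_M(P)$ embeds in a finite direct sum of copies of $M$. By projectivity, every morphism from $P$ to an object of $\langle M\rangle$ vanishes on $K_M(P)$. It follows that
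\begin{equation}\label{member}
N\in\langle M\rangle\iff\text{for all projective $P$, every morphism $P\to N$ kills $K_M(P)$.}
\end{equation}
We define
$$w(M)=\sum_Ud_U\FPdim\big(P_U/K_M(P_U)\big).$$
This algebraic integer depends only on $\langle M\rangle$. We have $w(\one)=1$ and $w(M)\leq\FPdim(\mathcal C)$. By (\ref{member}),
\begin{equation}\label{jump}
\langle N\rangle\subsetneq\langle M\rangle\ \Longrightarrow\ w(N)+1\leq w(M).
\end{equation}

The next lemma is the counterpart of Lemma \ref{grow}.

\begin{lem}\label{catgrow}
For objects $M$ and $V\neq0$ of $\mathcal C$, we have $w(M\otimes V)\geq w(M)$. Equality holds if and only if $M\otimes V\otimes V^*\in\langle M\rangle$.
\end{lem}
\begin{proof}
Let $P$ be projective. Considering the morphisms $f\otimes\mathrm{id}_V$ with $f:P\to M$, we see that
\begin{equation}\label{incl}
K_{M\otimes V}(P\otimes V)\subseteq K_M(P)\otimes V.
\end{equation}
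The function $P\mapsto\FPdim(P/K_{M\otimes V}(P))$ is additive on direct sums. So (\ref{reg}) and (\ref{incl}) give
\begin{align*}
d_V\,w(M\otimes V)&=\sum_Ud_U\FPdim\big((P_U\otimes V)/K_{M\otimes V}(P_U\otimes V)\big)\\
&\geq\sum_Ud_U\FPdim\big((P_U/K_M(P_U))\otimes V\big)=d_V\,w(M).
\end{align*}
Equality holds if and only if (\ref{incl}) is an equality for all $P$. This means that every morphism $P\otimes V\to M\otimes V$ kills $K_M(P)\otimes V$. By adjunction, it means that every morphism $P\to M\otimes V\otimes V^*$ kills $K_M(P)$. The result now follows from (\ref{member}).
\end{proof}

\begin{thm}\label{cat}
Let $\mathcal C$ be a finite tensor category such that $n=\FPdim(\mathcal C)$ is an integer. For every nonzero object $V$, the unit object $\one$ is both a subobject and a quotient of $V^{\otimes n}$.
\end{thm}
\begin{proof}
We first note that all the numbers $w(M)$ are integers, by an argument from \cite[Section 2]{EGNO2}. We have $n=\sum_{U,W}[P_U:W]d_Ud_W$, where $W$ also runs over the simple objects. No Galois conjugate of $d_Ud_W$ is larger than $d_Ud_W$ in absolute value. As the sum is rational, $d_Ud_W$ is fixed by every Galois automorphism whenever $[P_U:W]\neq0$, and is then an integer. Each $w(M)$ is a sum of such products.

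Write $V^k=V^{\otimes k}$ and $w_k=w(V^k)$. By Lemma \ref{catgrow}, the sequence of integers $w_k$ is nondecreasing. If $w_{k+1}=w_k$, then
\begin{equation}\label{stable}
V^{k+1}\otimes V^*\in\langle V^k\rangle.
\end{equation}
Tensoring on the left with $V$ shows that $w_{k+2}=w_{k+1}$. So the sequence increases strictly up to some term $w_s$ and is constant afterwards. In particular, $s\leq w_s-1<n$.

By (\ref{jump}), the subcategories $\langle\one\oplus V\oplus\cdots\oplus V^j\rangle$ become constant for large $j$. Let $\mathcal D=\langle M\rangle$ be their final value, where $M=\one\oplus V\oplus\cdots\oplus V^j$. Then $\langle M\otimes V\rangle\subseteq\mathcal D$, and equality holds by Lemma \ref{catgrow} and (\ref{jump}). Hence $\one$ is a composition factor of $V^r$ for some $r\geq1$. Let $m$ be the greatest common divisor of all such $r$.

For such an $r$ we have $\langle V^k\rangle\subseteq\langle V^{k+r}\rangle$, with equality for $k\geq s$ by (\ref{jump}). So we may define $\mathcal D_i=\langle V^k\rangle$ for $k\geq s$ and $k\equiv i\pmod m$. Then $V^k\in\mathcal D_k$ for all $k\geq0$, and $\mathcal D_i\otimes\mathcal D_j\subseteq\mathcal D_{i+j}$. Suppose that a simple object $U$ lies in both $\mathcal D_i$ and $\mathcal D_j$. Choose $k\geq s$ with $k\equiv-i\pmod m$. Then $V^k\otimes U\in\mathcal D_0$ and $w(V^k\otimes U)\geq w_s$. Hence
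$$\one\in\mathcal D_0=\langle V^k\otimes U\rangle\subseteq\mathcal D_{j-i},$$
and so $i=j$. Thus each simple object of $\mathcal D$ lies in exactly one $\mathcal D_i$. It follows that
\begin{equation}\label{cover}
K_M(P_U)=K_{V^k}(P_U)\quad\text{for }U\in\mathcal D_k\text{ and }k\geq s,
\end{equation}
and therefore $w(M)=mw_s$.

Next we show that $\mathcal D$ is closed under duals. Take $k\geq s$ with $m\mid k+1$. Then $\one\in\langle V^{k+1}\rangle$, so (\ref{stable}) gives $V^*\in\mathcal D$. The same argument for the reversed tensor product gives ${}^*V\in\mathcal D$. Hence $\mathcal D$ is a tensor subcategory of $\mathcal C$. Its indecomposable projective objects are the quotients $P_U/K_M(P_U)$ with $U\in\mathcal D$, so $\FPdim(\mathcal D)=w(M)=mw_s$. Consequently,
$$\frac nm=w_s\cdot\frac{\FPdim(\mathcal C)}{\FPdim(\mathcal D)}$$
is an algebraic integer. Thus $m$ divides $n$, and $\langle V^n\rangle=\mathcal D_0$.

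Let $P$ be the injective hull or the projective cover of $\one$ in $\mathcal D$. Then $P=P_U/K_M(P_U)$ for some simple object $U$, say $U\in\mathcal D_i$. By (\ref{cover}), $P\in\mathcal D_i$. As $\one$ is a composition factor of $P$, we have $i=0$. By (\ref{cover}) again, $P$ embeds in a finite direct sum of copies of $V^n$. Since $P$ is indecomposable and injective in $\mathcal D$, it is a direct summand of $V^n$. This proves both assertions.
\end{proof}

\begin{rem}
Theorem \ref{cat} applies to the representation category of a quasi-Hopf algebra of dimension $n$, and to every weakly integral fusion category.
\end{rem}

\end{document}
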